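\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hK}{{\hat{\mathcal{K}}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{I}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}
\title{One column is enough: An elementary proof of sparse reconstruction from frame coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Bajwa, Calderbank and Mixon on reconstructing sparse signals from noisy measurements by one-step thresholding.
We first bound the interference between signal entries by swapping two of them.
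Next, we show that a random subframe is well conditioned by removing one of its columns and solving a quadratic inequality; this replaces the decoupling and matrix concentration theorems behind earlier proofs.
Finally, we read off the reconstruction error from the normal equations.
The hypotheses are unchanged, while the error constants and the failure probability both improve.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A basic problem in signal processing is to estimate a vector $x\in\mathbb{C}^N$ with only $K$ nonzero entries from
\begin{equation*}
y=Fx+e,
\end{equation*}
where $e$ is noise and $F$ is a \emph{unit norm frame}, that is, an $M\times N$ matrix of rank $M$ whose columns $f_1,\ldots,f_N$ have length one.
One would like guarantees that depend only on easily computed features of $F$.
Three such features are the spectral norm $\|F\|_2$, the \emph{worst-case coherence} $\mu_F$, and the \emph{average coherence} $\nu_F$:
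\begin{equation*}
\mu_F:=\max_{i\neq j}|\langle f_i,f_j\rangle|,
\qquad
\nu_F:=\tfrac{1}{N-1}\max_{i}\bigg|\sum_{j\neq i}\langle f_i,f_j\rangle\bigg|.
\end{equation*}
Bajwa, Calderbank and Jafarpour \cite{BCJ} combined the last two into one condition:

\begin{definition}
The \emph{Strong Coherence Property} for an $M\times N$ unit norm frame $F$ is the pair of inequalities
\begin{equation*}
\mbox{(SCP-1)}~~~\mu_F\leq\tfrac{1}{164\log N},\qquad\qquad\mbox{(SCP-2)}~~~\nu_F\leq\tfrac{\mu_F}{\sqrt{M}}.
\end{equation*}
\end{definition}

The main theorem of Bajwa, Calderbank and Mixon \cite[Theorem~4]{BCM} concerns such frames.
It bounds the error made by thresholding $F^*y$ once and then solving a least-squares problem.
The nonzero entries of $x$ may take arbitrary values in random locations, and $K$ may be of order $M/\log N$ when $\|F\|_2^2$ is of order $N/M$.

The proof in \cite{BCM} imports two results, and these hold most of the difficulty.
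One is a support recovery theorem from \cite{BCJ}, which rests on martingale estimates.
The other, and the deeper, is Tropp's theorem \cite{Tropp08} that a random set of $K$ columns of $F$ is well conditioned, which rests on decoupling and the noncommutative Khintchine inequality.
The simplest proof of such a conditioning result that we know of is due to Chr\'etien and Darses \cite{CD}.
They pass to a model in which columns are selected independently, prove a tail decoupling inequality from a fourth-moment bound for Rademacher chaos, and then apply the matrix Chernoff inequality three times.

The present paper proves the reconstruction theorem with none of these tools.
We assume only textbook linear algebra and the inequalities of H\"older, Jensen, Minkowski and Markov.
In Section~2, we bound the interference between the entries of $x$; this also gives the Weak Restricted Isometry Property of \cite[Theorem~3]{BCM}.
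Section~3 contains the new step, a direct proof that random subframes are well conditioned.
In Section~4, we state the reconstruction theorem and deduce it from these two bounds.

We end the introduction with some notation and two elementary facts.
Throughout, $N\geq2$, $K\geq1$, and logarithms are natural.
We write $H:=F^*F-\Id_N$, so that $H$ has zero diagonal.
A subscript $\cK$ restricts a matrix to the columns, or a vector to the entries, indexed by $\cK$.
The Euclidean norm is $\|\cdot\|$, the positive semidefinite order is $\preceq$, and $\|Z\|_{L^p}:=(\E|Z|^p)^{1/p}$.
The first fact is that for real $s,u$ and every integer $q\geq1$,
\begin{equation}
\label{eq.scalar}
\sum_{k=0}^{2q-2}s^ku^{2q-2-k}\leq q\big(s^{2q-2}+u^{2q-2}\big).
\end{equation}
Indeed, if $k+\ell=2q-2$, then $(|s|^k-|u|^k)(|s|^\ell-|u|^\ell)\geq0$ gives $s^ku^\ell+s^\ell u^k\leq s^{2q-2}+u^{2q-2}$, and we sum over $k$.
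The second is Markov's inequality with a convenient exponent: if $\log N\geq2$, then $q=\lfloor2\log N\rfloor$ is at least $\frac32\log N$, and so
\begin{equation}
\label{eq.markov}
\Pr\big(|Z|>\mathrm{e}\|Z\|_{L^{2q}}\big)\leq\mathrm{e}^{-2q}\leq N^{-3}.
\end{equation}

\section{Worst-case and average coherence: Bounding self-interference}

Since $F^*y=x+Hx+F^*e$, thresholding works when all entries of $Hx$ and $F^*e$ are small.
In \cite{BCJ}, the entries of $Hx$ on and off the support of $x$ are treated by separate martingale arguments.
Here we treat them together, viewing each entry as a linear function of a randomly permuted vector.
The swapping argument below is Chatterjee's \cite[Proposition~1.2]{Chatterjee}; we include in full the case that we need.

\begin{lemma}[Self-interference]
\label{lem.interference}
Let $F$ be an $M\times N$ unit norm frame that satisfies (SCP-2), with $\log N\geq2$.
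Let $x$ be a uniformly random permutation of a fixed vector in $\mathbb{C}^N$ with at most $M$ nonzero entries.
Then with probability at least $1-N^{-2}$,
\begin{equation}
\label{eq.interference}
\|Hx\|_\infty\leq10\mu_F\|x\|\sqrt{2\log N}.
\end{equation}
\end{lemma}

\begin{proof}
Take $q=\lfloor2\log N\rfloor$ and fix $n$.
The number $c:=\frac1N(\sum_jH_{nj})(\sum_jx_j)$ is not random, and (SCP-2) gives $|c|\leq\nu_F\sqrt{M}\|x\|\leq\mu_F\|x\|$.
Put $W:=\mathrm{Re}[(Hx)_n-c]$, and let $W_{ij}$ be the value of $W$ after $x_i$ and $x_j$ are swapped.
The differences $D_{ij}:=W-W_{ij}=\mathrm{Re}[(H_{ni}-H_{nj})(x_i-x_j)]$ satisfy
\begin{equation*}
\sum_{i,j=1}^ND_{ij}=2NW,
\qquad
\sum_{i,j=1}^ND_{ij}^2\leq4\mu_F^2\sum_{i,j=1}^N|x_i-x_j|^2\leq8N\mu_F^2\|x\|^2.
\end{equation*}
Since $(W,W_{ij})$ and $(W_{ij},W)$ have the same distribution, factoring a difference of powers and applying \eqref{eq.scalar} gives
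\begin{equation*}
\E\big[D_{ij}W^{2q-1}\big]
=\tfrac12\E\big[D_{ij}\big(W^{2q-1}-W_{ij}^{2q-1}\big)\big]
\leq\tfrac q2\E\big[D_{ij}^2\big(W^{2q-2}+W_{ij}^{2q-2}\big)\big]
=q\,\E\big[D_{ij}^2W^{2q-2}\big].
\end{equation*}
Summing over $i$ and $j$, we get $\E W^{2q}\leq4q\mu_F^2\|x\|^2\,\E W^{2q-2}$, and so $\|W^2\|_{L^q}\leq4q\mu_F^2\|x\|^2$ by H\"older's inequality.
The imaginary part obeys the same bound.
Adding the two squares and restoring $c$ therefore yields
\begin{equation*}
\|(Hx)_n\|_{L^{2q}}\leq\big(\sqrt{8q}+1\big)\mu_F\|x\|\leq5\mu_F\|x\|\sqrt{\log N}.
\end{equation*}
As $5\mathrm{e}<10\sqrt2$, the claim follows from \eqref{eq.markov} and a union bound over $n$.
\end{proof}

As in \cite{BCM}, this bound implies that $F$ nearly preserves the energy of most permutations of a sparse vector.
Specifically, suppose in addition that $x$ is $K$-sparse and $200K\mu_F^2\log N\leq\delta^2$ for some $\delta>0$.
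Then \eqref{eq.interference} gives
\begin{equation*}
\big|\|Fx\|^2-\|x\|^2\big|=|x^*Hx|\leq\sqrt K\,\|x\|\,\|Hx\|_\infty\leq\delta\|x\|^2.
\end{equation*}
This proves \cite[Theorem~3]{BCM}, with failure probability $N^{-2}$ in place of $4KN^{-2}$.

\section{Worst-case coherence and spectral norm: Conditioning of random subframes}

In this section, we bound $F_\cK^*F_\cK^{}-\Id_K$ for a random set $\cK$.
The usual obstacle is that the same random set selects both the rows and the columns of $H$.
Tropp \cite{Tropp08} and Chr\'etien and Darses \cite{CD} remove this dependence by decoupling, as do the later extensions to other sampling models by Ruetz and Schnass \cite{RS} and Schnass \cite{Schnass}.
Gurevich and Hadani \cite{GH} instead estimate trace moments, but for incoherent unions of orthonormal bases and with $K=M^{1-\epsilon}$.

We also use a trace moment, but by symmetry we need only one diagonal entry.
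A first-return identity expresses this entry in terms of one column and the matrix that remains when the column is removed, and we can then average over that column directly.
The resulting bound has the same form as Tropp's; what we believe to be new is the proof.
Two of its ingredients are borrowed.
Applying \eqref{eq.scalar} to eigenvalues is the device behind the proofs of the matrix Khintchine inequality in \cite{MJCFT,Tropp16}.
Bounding the unknown quantity in terms of itself goes back to Rudelson \cite{Rudelson}, and is combined with decoupling to treat Gram matrices in \cite{Vershynin}.

\begin{lemma}[Conditioning of random subframes]
\label{lem.conditioning}
Let $F$ be an $M\times N$ unit norm frame, and let $\cK$ be a uniformly random $K$-subset of $\{1,\ldots,N\}$.
Put $A:=F_\cK^*F_\cK^{}-\Id_K$ and $\rho:=\frac{K}{N-K+1}\|F\|_2^2$.
Then for every integer $q\geq1$,
\begin{equation*}
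m:=\big(\tfrac1K\E\tr A^{2q}\big)^{1/(2q)}\leq q\mu_F+\sqrt{2q\rho}+q\rho.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $m>0$, and hence $K\geq2$.
List $\cK$ in uniformly random order as $\pi_1,\ldots,\pi_K$, index $A$ in this order, and put $g_j:=f_{\pi_j}$.
Given the other indices, $\pi_j$ is uniform over $N-K+1$ values, and so
\begin{equation}
\label{eq.one column}
\E\big[g_j^{}g_j^*~\big|~\pi_i,\,i\neq j\big]\preceq\tfrac{1}{N-K+1}FF^*\preceq\tfrac{\rho}{K}\Id_M.
\end{equation}
Now separate the last column from $G:=[g_1\cdots g_{K-1}]$:
\begin{equation*}
A=\begin{bmatrix}B&h\\h^*&0\end{bmatrix},
\qquad B:=G^*G-\Id_{K-1},
\qquad h:=G^*g_K.
\end{equation*}
Write the last column of $A^k$ as $(v_k,a_k)$, where $a_k:=(A^k)_{KK}$.
The diagonal entries of $A^{2q}$ are identically distributed, so $\E a_{2q}=m^{2q}$.
Block multiplication gives $v_{k+1}=Bv_k+a_kh$ and $a_{k+1}=h^*v_k$, starting from $v_0=0$, and therefore
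\begin{equation*}
a_{2q}=\sum_{k=0}^{2q-2}a_k\,h^*B^{2q-2-k}h.
\end{equation*}
By the spectral theorem, $a_k=\int s^k\,\mathrm{d}\alpha(s)$ and $h^*B^kh=\int u^k\,\mathrm{d}\beta(u)$ for all $k\geq0$, where $\alpha$ and $\beta$ are positive measures on the eigenvalues of $A$ and $B$, with total masses $1$ and $\|h\|^2$.
Integrating \eqref{eq.scalar} against $\alpha\times\beta$ gives
\begin{equation}
\label{eq.key}
a_{2q}\leq q\Big(h^*B^{2q-2}h+\|h\|^2a_{2q-2}\Big).
\end{equation}
It remains to take the expectation of the two terms on the right.

For the first term, \eqref{eq.one column} gives $\E[hh^*\,|\,\pi_1,\ldots,\pi_{K-1}]\preceq\frac\rho KG^*G=\frac\rho K(\Id_{K-1}+B)$.
Since $B^{2q-2}\succeq0$, we have
\begin{equation}
\label{eq.first term}
\E\big[h^*B^{2q-2}h\big]
\leq\tfrac\rho K\E\tr\big(B^{2q-2}+B^{2q-1}\big)
\leq\tfrac\rho K\E\tr\big(|A|^{2q-2}+|A|^{2q-1}\big)
\leq\rho\big(m^{2q-2}+m^{2q-1}\big),
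\end{equation}
where $|A|:=(A^2)^{1/2}$.
The middle step holds because the $j$th largest singular value of the submatrix $B$ is at most that of $A$.
The last step is Jensen's inequality for a uniformly chosen singular value of $A$, whose $L^{2q}$ norm is $m$.

For the second term, write $\|h\|^2=\sum_{j<K}w_j$ with $w_j:=|\langle g_j,g_K\rangle|^2$.
Let $P$ be a product of fewer than $q$ of the $w_j$'s, with repeats allowed.
If $w_j$ is not among the factors, then $P$ is determined by the indices other than $\pi_j$, and \eqref{eq.one column} gives $\E[Pw_j]\leq\frac\rho K\E P$.
There are fewer than $q$ other values of $j$, and for these we use $w_j\leq\mu_F^2$.
Thus $\E[P\|h\|^2]\leq(\rho+q\mu_F^2)\E P$.
Each of $1,\|h\|^2,\ldots,\|h\|^{2q-2}$ is a sum of such products, so $\E\|h\|^{2q}\leq(\rho+q\mu_F^2)^q$ by induction.
Also, $a_{2q-2}\leq a_{2q}^{1-1/q}$ by Jensen's inequality for $\alpha$.
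H\"older's inequality then gives
\begin{equation}
\label{eq.second term}
\E\big[\|h\|^2a_{2q-2}\big]\leq\big(\E\|h\|^{2q}\big)^{1/q}\big(\E a_{2q}\big)^{1-1/q}\leq(\rho+q\mu_F^2)\,m^{2q-2}.
\end{equation}

Substituting \eqref{eq.first term} and \eqref{eq.second term} into the expectation of \eqref{eq.key} and dividing by $m^{2q-2}$, we obtain
\begin{equation*}
m^2\leq q\rho\,m+2q\rho+q^2\mu_F^2.
\end{equation*}
Hence $m\leq q\rho+(2q\rho+q^2\mu_F^2)^{1/2}$, which implies the result.
\end{proof}

\section{Noisy reconstruction by one-step thresholding}

We now turn to the theorem of \cite{BCM}.
Given $y=Fx+e$ and a threshold $\lambda>0$, the \emph{one-step thresholding (OST)} algorithm of \cite{BCJ} returns the set $\hK$ and the vector $\hat x$ defined by
\begin{equation*}
\hK:=\{n:|(F^*y)_n|>\lambda\},
\qquad
\hat x_\hK:=(F_\hK)^\dagger y,
\qquad
\hat x_n:=0\quad\mbox{for }n\notin\hK,
\end{equation*}
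where the dagger denotes the pseudoinverse.

We use the signal and noise model of \cite{BCJ,BCM}.
The signal $x$ has $K$ fixed but arbitrary nonzero values in uniformly random locations.
As explained in \cite[Section~2.1]{BCM}, this means that $x$ is a uniformly random permutation of a fixed vector; in particular, its support $\cK$ is a uniformly random $K$-subset.
The noise $e$ has the complex Gaussian distribution $\mathcal{CN}(0,\sigma^2\Id_M)$, and $\mathsf{snr}:=\|x\|^2/\E\|e\|^2=\|x\|^2/(M\sigma^2)$.
For $t\in(0,1)$, the entries that stand out from the noise and from the self-interference are indexed, respectively, by
\begin{equation*}
\cT_\sigma(t):=\Big\{n:|x_n|>\tfrac{2\sqrt2}{1-t}\sqrt{2\sigma^2\log N}\Big\},
\qquad
\cT_\mu(t):=\Big\{n:|x_n|>\tfrac{20}{t}\mu_F\|x\|\sqrt{2\log N}\Big\}.
\end{equation*}
Lastly, $x_T$ is obtained from $x$ by keeping the $T$ entries of largest magnitude and setting the rest to zero.

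\begin{theorem}[Noisy reconstruction; cf.\ {\cite[Theorem~4]{BCM}}]
\label{thm.main}
Set $c_1:=37\mathrm{e}$, $c_2:=\frac{2}{1-\mathrm{e}^{-1/2}}$ and $c_3:=\frac{1}{1-\mathrm{e}^{-1/2}}$.
Let $F$ be an $M\times N$ unit norm frame with the Strong Coherence Property, and let $x$ and $e$ be as above, with
\begin{equation}
\label{eq.sparsity}
K\leq\tfrac{N}{c_1^2\|F\|_2^2\log N}.
\end{equation}
For any $t\in(0,1)$, run OST with $\lambda=\sqrt{2\sigma^2\log N}\,\max\{\frac{10}{t}\mu_F\sqrt{M\,\mathsf{snr}},\frac{\sqrt2}{1-t}\}$, and put $T:=|\cT_\sigma(t)\cap\cT_\mu(t)|$.
Then all of the following hold on a single event of probability greater than $1-3N^{-2}$:
\begin{enumerate}
\item[(i)] $\cT_\sigma(t)\cap\cT_\mu(t)\subseteq\hK\subseteq\cK$,
\item[(ii)] $\|x-\hat x\|\leq c_2\sqrt{\sigma^2|\hK|\log N}+c_3\|x_{\cK\setminus\hK}\|$,
\item[(iii)] $\|x-\hat x\|\leq c_2\sqrt{\sigma^2K\log N}+c_3\|x-x_T\|$.
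\end{enumerate}
\end{theorem}

\begin{proof}
Since $c_1>100$ and $\|F\|_2^2\geq\frac NM\geq1$, condition \eqref{eq.sparsity} forces $\log N\geq2$, $K\leq M$ and $K\leq\frac N2$.
With $A$ as in Lemma~\ref{lem.conditioning}, we claim that
\begin{equation}
\label{eq.good event}
\|Hx\|_\infty\leq10\mu_F\|x\|\sqrt{2\log N},
\qquad
\|F^*e\|_\infty\leq2\sigma\sqrt{\log N},
\qquad
\|A\|_2\leq\tfrac18
\end{equation}
hold together with probability greater than $1-3N^{-2}$.
The first bound fails with probability at most $N^{-2}$ by Lemma~\ref{lem.interference}.
The second fails with probability at most $N\cdot N^{-4}$, because each $|f_n^*e|^2/\sigma^2$ is exponential with mean one.
For the third, apply Lemma~\ref{lem.conditioning} with $q=\lfloor2\log N\rfloor$.
Here (SCP-1) gives $q\mu_F\leq\frac1{82}$ and \eqref{eq.sparsity} gives $q\rho\leq4/c_1^2<0.0004$, so $m<0.041<\frac{1}{8\mathrm{e}}$.
Markov's inequality now completes the claim:
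\begin{equation*}
\Pr\big(\|A\|_2>\tfrac18\big)\leq8^{2q}\,\E\tr A^{2q}=K(8m)^{2q}\leq K\mathrm{e}^{-2q}\leq N^{-2}.
\end{equation*}
From here on we assume \eqref{eq.good event}, and the argument is deterministic.

For (i), unwinding the definitions gives
\begin{equation*}
\lambda=\max\Big\{\tfrac{10}{t}\mu_F\|x\|\sqrt{2\log N},~\tfrac{2}{1-t}\sigma\sqrt{\log N}\Big\},
\qquad
\cT_\sigma(t)\cap\cT_\mu(t)=\{n:|x_n|>2\lambda\}.
\end{equation*}
Hence $\|F^*y-x\|_\infty\leq\|Hx\|_\infty+\|F^*e\|_\infty\leq t\lambda+(1-t)\lambda=\lambda$.
It follows that OST selects every $n$ with $|x_n|>2\lambda$ and no $n$ with $x_n=0$.

For (ii), the error $d:=\hat x-x$ is supported on $\cK$ by (i), and it equals $-x$ on $\cK\setminus\hK$.
The least-squares residual $y-F\hat x=e-Fd$ is orthogonal to the columns of $F_\hK$, which says that $d_\hK=(F^*e)_\hK-(Hd)_\hK$.
Since $\|(Hd)_\hK\|\leq\|(Hd)_\cK\|=\|Ad_\cK\|$, we get
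\begin{equation}
\label{eq.error}
\|d\|\leq\|d_\hK\|+\|x_{\cK\setminus\hK}\|\leq2\sqrt{\sigma^2|\hK|\log N}+\|A\|_2\|d\|+\|x_{\cK\setminus\hK}\|.
\end{equation}
Solving for $\|d\|$ and using $\|A\|_2\leq\frac18<\mathrm{e}^{-1/2}$ gives (ii).

Finally, (i) shows that $|\hK|\leq K$ and that $\hK$ contains the locations of the $T$ largest entries of $x$.
Thus $\|x_{\cK\setminus\hK}\|\leq\|x-x_T\|$, and (iii) follows from (ii).
\end{proof}

We make three comments on Theorem~\ref{thm.main}.
First, its hypotheses and conclusions are those of \cite[Theorem~4]{BCM}, except that the failure probability there is $10N^{-1}$.
Second, \eqref{eq.error} in fact gives (ii) and (iii) with $\frac{16}{7}$ and $\frac87$ in place of $c_2\approx5.08$ and $c_3\approx2.54$.
Third, this slack may instead be spent on the hypotheses.
If $164$ is lowered to $20$ in (SCP-1) and $c_1$ is lowered to $25$, then Lemma~\ref{lem.conditioning} gives $m<0.22<\mathrm{e}^{-3/2}$, and the same proof works with $\mathrm{e}^{-1/2}$ in place of $\frac18$.

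\begin{example}
To see why the nonzero values must be fixed before their locations are drawn, take a large frame with the Strong Coherence Property in which $|H_{nj}|=\mu_F>0$ for all $n\neq j$, such as a Steiner equiangular tight frame from \cite[Section~3.5]{BCM}.
If the values could depend on $\cK$, we could pick $n\notin\cK$ and choose unimodular entries with $(Hx)_n=K\mu_F$.
For small $\sigma$, the threshold is $\frac{10}{t}\mu_F\sqrt{2K\log N}$.
So once $K>200t^{-2}\log N$, OST would select the false index $n$ with probability tending to one as $\sigma\rightarrow0$.
\end{example}

\end{document}
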